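\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Sing}{Sing}

\title{Plateau's problem for singular spheres}
\author{Claude}
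\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the parametric Plateau problem in every dimension $n\geq 3$ and every codimension. For each $\alpha<1$, every Lipschitz map $S^{n-1}\to\R^N$ has an $\alpha$-Hölder extension to the ball of least area. The range of exponents is optimal. In contrast to the case of discs, there are smooth maps $S^{n-1}\to\R^{n+2}$ which have no least area extension in the Lipschitz class, and none in $W^{1,n}$. For smoothly embedded spheres in $\R^{n+1}$ we obtain Lipschitz solutions in all dimensions.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
In its parametric form Plateau's problem asks: Does a given map $f:S^{n-1}\to\R^N$ have an extension to the ball $\bar B^n$ of least $n$-dimensional area? And how regular can such an extension be chosen?

For $n=2$ both questions are well understood. Jordan curves were treated by Douglas and Radó \cite{Dou31,Rad30}, and Hass \cite{Has91} found continuous solutions for curves with self-intersections. Building on \cite{LW17}, Creutz \cite{Cre22} showed that every Lipschitz curve bounds a disc of least area which lies in $W^{1,p}$ for some $p>2$ and hence is Hölder continuous. Recently Lytchak and Stadler \cite{LS26} improved this to Lipschitz continuity.

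These results rest on conformal parametrizations or on the intrinsic geometry of surfaces. For $n\geq3$ such tools are missing, and one usually gives up maps in favour of integral currents \cite{FF60}. Let $\Fill(f)$ be the least mass of an integral current with boundary $f_\#[S^{n-1}]$. White \cite{Whi83,Whi84} showed that for $n\geq 3$ the infimum of the areas of Lipschitz extensions equals $\Fill(f)$, and that it is attained if a minimizing current is sufficiently regular. However, minimizing currents are singular in general, and very little is known about them near a Lipschitz boundary. Our first result needs no such assumption.

\begin{Thm}\label{thm1}
Let $N\geq n\geq3$, $\alpha\in(0,1)$ and let $f:S^{n-1}\to\R^N$ be Lipschitz. Then $f$ has an extension $u\in C^\alpha(\bar B^n,\R^N)$ of least area among all continuous extensions. One may choose $u$ and an open set $U\subset B^n$ such that $u$ maps each component of $U$ by a bi-Lipschitz homeomorphism onto a smooth minimal submanifold, $\Hm^n(u(\bar B^n\setminus U))=0$, and
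\[
\Area(u)=\int_U Ju=\int_{\R^N}\card(u^{-1}(y))\,d\Hm^n(y)=\Fill(f).
\]
\end{Thm}

Here $Ju=|\partial_1u\wedge\dots\wedge\partial_nu|$. For $u\in W^{1,n}(B^n,\R^N)$ we write $\Vol(u):=\int_{B^n}Ju$. The area of a continuous map is its \emph{Lebesgue area}
\[
\Area(u):=\inf\big\{\liminf\Vol(u_k)\ \big|\ u_k\text{ Lipschitz},\ u_k\to u\text{ uniformly}\big\}.
\]
For Lipschitz maps the two quantities agree.

In view of \cite{Cre22} and \cite{LS26} one would expect a Sobolev or even a Lipschitz solution. Our second result shows that both theorems fail in every dimension $n\geq 3$.

\begin{Thm}\label{thm2}
Let $n\geq3$ and $N\geq n+2$. There is a $C^\infty$ map $f:S^{n-1}\to\R^N$ such that every $u\in W^{1,n}(B^n,\R^N)$ with trace $f$ satisfies
\[
\Vol(u)>\inf\{\Vol(v)\mid v\text{ is a Lipschitz extension of }f\}.
\]
If $N\geq 2n-1$, one may choose $f$ injective and an immersion away from one point.
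\end{Thm}

So already for a Jordan sphere in $\R^5$ Plateau's problem may have no solution in the Lipschitz class or in $W^{1,n}$. In particular theorem~\ref{thm1} is false for $\alpha=1$. In the introduction of \cite{LS26} White's theorem is quoted, for comparison only, as providing a Lipschitz minimizer for every Lipschitz $f$. Theorem~\ref{thm2} shows that it does not hold in this generality. This affects neither the results of \cite{LS26} nor White's equality of the infima, which we recover below.

\subsection{Sketch of proof}
Let $T$ be a minimizing current with boundary $f_\#[S^{n-1}]$. Following Creutz, we resolve the singularities of $f$ by attaching a collar. We also attach collars to countably many regular discs which exhaust $T$. This gives a current $S$ in a larger Euclidean space and a Lipschitz map from $S$ to $T$ which collapses the collars. The boundary of $S$ is the boundary of a cube, and all of the area of $T$ comes from cubes contained in $S$.

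To parametrize $S$ we cut it along a tree of boxes and approximate it by polyhedral chains at all scales. The errors form a network of $(n-1)$-cycles which balance at each box. As in White's work, the Hurewicz theorem turns this balance into maps of zero area. We place these maps in nested cubes in the domain. The room needed for a box is governed by the density of $T$, which may be unbounded. The monotonicity formula gives exactly the required bound, up to a logarithm.

Nested cubes were used in a similar way to construct maps of low rank in \cite{Kau79,WY14} and Hölder discs in \cite{LWY20}. Fillings built from approximations at all scales appear in \cite{You13}.

For theorem~\ref{thm2} we use nearly flat complex curves which cover a disc twice and have very many branch points. Their products with $\R^{n-2}$ are minimizing, and separating the two sheets requires a cut of large area. A parametrization of bounded energy would separate them by the image of a small sphere, which has bounded area. A Baire category argument turns this lack of compactness into a single counterexample.

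\subsection{Lipschitz solutions for hypersurfaces}
If the singular set of $T$ is small in a quantitative sense, the same construction gives a Lipschitz map.

\begin{Thm}\label{thm3}
Let $n\geq 3$ and let $f:S^{n-1}\to\R^{n+1}$ be a smooth embedding. Then $f$ has a Lipschitz extension $u$ with $\Vol(u)=\Fill(f)$.
\end{Thm}

For $n\leq6$ minimizing hypersurfaces are smooth and this is White's result. We do not know whether Lipschitz solutions exist for all Lipschitz $f$ if $N\leq n+1$, or for all smooth embeddings if $N\geq n+2$.

\section{Reminder: Currents and area}
Throughout $n\geq3$, $m:=n-1$, $q:=n/m$ and $I:=[-1,1]$. We identify $\bar B^n$ with $I^n$ by a bi-Lipschitz homeomorphism when convenient. Closed balls and neighbourhoods are denoted by $B(x,r)$ and $N_r(A)$. A \emph{dyadic number} is one of $1,\frac12,\frac14,\dots$. For currents we refer to \cite{Fed69,Sim83}.

\subsection{Minimizers, deformations and homotopies}
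Every compactly supported integral cycle in $\R^N$ bounds an integral current $T$ of least mass, called a \emph{minimizer}. It is supported in the convex hull of $\spt\partial T$. If $T$ has dimension $n$, then
\begin{equation}\label{eq:density}
\|T\|(B(y,r))\geq c(n)\,r^n\quad\text{for }y\in\spt T\text{ and }r<\dist(y,\spt\partial T).
\end{equation}
By Almgren's theorem \cite{Alm00}, $\|T\|$-almost every point is \emph{regular}. That is, near this point $T$ is an integer multiple of a smooth minimal submanifold.

Fix positive integers $d$ and $h$. The hyperplanes $\{x\mid a\cdot x=a_0\}$ with $a_0\in\Z$, $a\in\Z^d$ and $0<|a|_\infty\leq h$ cut $\R^d$ into convex cells. We call the resulting complex $\K$ a \emph{grid}. It is $\Z^d$-periodic, refines the decomposition into unit cubes, and is refined by $r\K$ for every dyadic $r$. We regard its finite integer chains as currents.

\begin{Thm}[\cite{FF60}]\label{thm:FF}
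There is $D_0=D_0(\K)$ with the following property. Let $S$ be a compactly supported integral current in $\R^d$ such that $\partial S$ is a chain of $r\K$. Then $S=P+\partial R$, where $P$ is a chain of $r\K$, $R$ is an integral current, and for all Borel sets $A$
\[
\|P\|(A)+r^{-1}\|R\|(A)\leq D_0\|S\|(N_{D_0r}(A)).
\]
\end{Thm}

This is the local form of the deformation theorem, obtained by choosing the centres of projection cell by cell. See also \cite{BWY23}.

Let $Y$ be the $m$-skeleton of a decomposition of a cube into finitely many convex cells. It is $(m-1)$-connected and $m\geq2$. So by the Hurewicz theorem two Lipschitz maps $\partial I^n\to Y$ are homotopic if and only if they push $[\partial I^n]$ forward to the same cycle. Moreover $Y$ is simply connected and equivalent to a product of copies of $K(\Z,m)$ through dimension $m$. Hence the following is a special case of \cite[theorem B]{CDMW18}.

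\begin{Thm}[\cite{CDMW18}]\label{thm:CDMW}
If $L\geq1$, then any two homotopic $L$-Lipschitz maps $\partial I^n\to Y$ are joined by a $C(Y)L$-Lipschitz homotopy $\partial I^n\times[0,1]\to Y$.
\end{Thm}

\subsection{Lebesgue area}
In the next two lemmas $f:S^m\to\R^N$ is Lipschitz, $N\geq n$, and $u:\bar B^n\to\R^N$ is a continuous extension of $f$. Both are of a classical type, and we include proofs for completeness.

\begin{Lem}\label{lem:lower}
One has $\Area(u)\geq\Fill(f)$.
\end{Lem}
\begin{proof}
Let $u_k\to u$ uniformly, with $u_k$ Lipschitz and $\Vol(u_k)\to V<\infty$. Let $Z:=f(S^m)$ and let $T$ be a minimizer for $f_\#[S^m]$. The boundaries of $T_k:=u_{k\#}[B^n]$ are supported in shrinking neighbourhoods of $Z$. So a subsequence converges in $\R^N\setminus Z$ to an integer rectifiable current $T'$ of mass at most $V$. We regard $T'$ as a current in $\R^N$. It suffices to show $\partial T'=\partial T$.

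Let $L:\R^N\to\R^n$ be linear. On a compact subset of $\R^n\setminus L(Z)$, both $L_\#T$ and $L_\#T_k$ for large $k$ are given by the winding number of $L\circ f$. So $L_\#T'=L_\#T$ away from the null set $L(Z)$, and hence everywhere. Thus $\partial T'-\partial T$ vanishes on all forms pulled back by such maps $L$. These include the forms $(\xi\cdot y)^j\,dy_{i_1}\wedge\dots\wedge dy_{i_m}$, which span all polynomial $m$-forms.
\end{proof}

\begin{Lem}\label{lem:upper}
Assume that $u$ is locally Lipschitz on an open set $U\subset B^n$ and that $Z:=u(\bar B^n\setminus U)$ is $\Hm^n$-null. Then there are Lipschitz extensions $u_k$ of $f$ which converge uniformly to $u$ and satisfy $\limsup\Vol(u_k)\leq\int_UJu$.
\end{Lem}
\begin{proof}
Let $\mu$ be the image under $u$ of the measure $Ju\,dx$ on $U$. We may assume that $\mu$ is finite. By the area formula $\mu(Z)=0$.

Fix $\delta>0$. For $a\in[0,\delta]^N$ consider the cubical complex with vertices $a+\delta\Z^N$, and let $t$ be the distance to its dual $(N-n)$-skeleton. The standard retraction $\psi$ of $\{t>0\}$ onto the $m$-skeleton satisfies $|\psi-\mathrm{id}|\leq C\delta$ and $|D\psi|\leq C\delta/t$, see \cite[4.2.6]{Fed69}. Let $0<\eps<\delta$. Let $\kappa$ be the product of two cutoff functions. The first is $\delta^{-1}$-Lipschitz, equals $1$ on $N_\delta(Z)$ and vanishes outside $N_{2\delta}(Z)$. The second is $\eps^{-1}$-Lipschitz, equals $1$ on $\{t\geq2\eps\}$ and vanishes on $\{t\leq\eps\}$. The map $p:=\mathrm{id}+\kappa\cdot(\psi-\mathrm{id})$ is Lipschitz. As $D\psi$ has rank at most $m$ and $(\psi-\mathrm{id})\otimes\nabla\kappa$ has rank at most one,
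\[
J(p\circ u)\leq C\,(w\circ u)\,Ju\quad\text{on }U,\qquad w:=(\delta/t)^m+(\delta/\eps)^n1_{\{t\leq2\eps\}}.
\]
At each point the mean of $w$ over $a$ is at most $C=C(N)$. The projections of the compact set $Z$ to the coordinate $n$-planes are null sets. So the proportion of those $a$ for which $t>2\eps$ on $Z$ tends to $1$ as $\eps\to0$. We can therefore choose $\eps$ and $a$ such that $p=\psi$ near $Z$ and
\[
\int_{N_{2\delta}(Z)}w\,d\mu\leq C\mu(N_{2\delta}(Z)),\qquad\int_{S^m}w\circ f\,d\Hm^m\leq C.
\]

Choose $\eps'<\delta$ with $p=\psi$ on $N_{2\eps'}(Z)$. The set $K:=\{\dist(u,Z)\geq\eps'\}$ is a compact subset of $U$. Let $v$ be a Lipschitz map which is $\eps'$-close to $u$ and agrees with $u$ on $K\cup S^m$. Outside $K$ the map $p\circ v$ has values in the $m$-skeleton. Hence $\Vol(p\circ v)\leq\int_UJu+C\mu(N_{2\delta}(Z))$. The linear homotopy from $\psi\circ f$ to $f$ has volume at most $C\delta$. We insert it in a thin shell along $S^m$ and let $\delta\to0$.
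\end{proof}

\section{Parametrizing currents}
For a finite measure $\mu$ on $\R^d$ and $s>0$ set
\[
\En(\mu,s):=\sum_Q\left(\frac{\mu(Q)}{s}\right)^q,
\]
where $Q$ runs over the half-open cubes of the lattice $s\Z^d$. The quantity $\En^{1/q}$ is monotone and subadditive in $\mu$. For fixed $c\geq\sqrt d$ one has, with constants independent of $\mu$ and $s$,
\begin{equation}\label{eq:energy}
\En(\mu,s)\asymp\int\left(\frac{\mu(B(x,cs))}{s^n}\right)^{1/m}d\mu(x).
\end{equation}

Let $\K$ be a grid in $\R^d$ and $g$ a Lipschitz map from $\partial I^n$ to its $m$-skeleton. Let $S\neq0$ be a compactly supported integral $n$-current with $\partial S=g_\#[\partial I^n]$. Let $(\sigma_i)$ be a countable family, with repetitions allowed, where $\sigma_i$ is an oriented $n$-cell of $s_i\K$ and $s_i$ is dyadic. We assume that these cells are part of $S$, in the sense that
\[
\M(S)=\M\Big(S-\sum\sigma_i\Big)+\sum\M(\sigma_i).
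\]
For dyadic $r$ let $S_r:=S-\sum_{s_i>r}\sigma_i$. The sum is finite and $\partial S_r$ is a chain of $r\K$. For $r'<r$ one has $\|S_r\|=\|S_{r'}\|+\sum_{r'<s_i\leq r}\|\sigma_i\|$. Set $X:=\bigcap_r\spt S_r$.

\begin{Thm}\label{thm:param}
Assume that there are constants $C_0\geq1$, $\eta\in\R$ and finite measures $\mu_r\geq\|S_r\|$ such that for all dyadic $r\leq s$
\begin{enumerate}
\item[(a)] $\mu_r(B(x,C_0r))\geq r^n$ for $x\in\spt S_r$,
\item[(b)] $\En(\mu_r,s)\leq C_0r^\eta$.
\end{enumerate}
Let $\lambda\geq0$ satisfy $\tau:=\lambda+\eta/n>0$. Then $g$ has an extension $F:I^n\to\R^d$ which is Hölder continuous with exponent $1/(1+\lambda)$ and has the following property. There are disjoint open cubes $U_i\subset I^n$ such that $F$ maps $U_i$ by a bi-Lipschitz homeomorphism onto the interior of $\sigma_i$, and $F(I^n\setminus\bigcup U_i)\setminus X$ is $\Hm^n$-null.
\end{Thm}

The proof occupies the rest of this section.

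\subsection{Spheres and their sums}
Let $p\in\{m,n\}$. A \emph{layout} in $I^p$ is a finite list of closed axis-parallel cubes whose concentric doubles are disjoint and lie in $\frac12I^p$. The \emph{size} of a cube is the ratio of its side length to that of $I^p$. Set $A:=32$.

\begin{Lem}\label{lem:layout}
For each $J$ there is a finite set of layouts of $J$ cubes with the following property. If $t_1,\dots,t_J\geq0$ and $\sum t_i^p\leq A^{-p}$, then in one of these layouts the $i$-th cube has size at least $t_i$ for every $i$.
\end{Lem}
\begin{proof}
Round $\max\{t_i,(AJ)^{-1}\}$ up to a dyadic number $t_i'$. Only finitely many tuples $(t_i')$ arise, and $\sum(4t_i')^p\leq2\cdot4^{-p}\leq2^{-p}$. So we can pack dyadic subcubes of sizes $4t_i'$ into $\frac12I^p$, largest first. Shrink each of them about its centre by the factor $4$.
\end{proof}

From now on all layouts are taken from these finite sets.

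A \emph{sphere based at $x$} is a Lipschitz map $\gamma:I^m\to\R^d$ which equals $x$ outside $\frac12I^m$. We identify $I^m$ with the top face of $I^n$. Extending by $x$, we also view $\gamma$ as a map on $\partial I^n$. Its \emph{cycle} is $\gamma_\#[\partial I^n]$. We write $-\gamma$ for $\gamma$ precomposed with a fixed reflection of $I^m$.

Let $\gamma_1,\dots,\gamma_J$ be spheres based at $x_1,\dots,x_J$, let $x\in\R^d$, and choose a layout of $J$ cubes in $I^m$. The \emph{sum} $[x;\gamma_1,\dots,\gamma_J]$ is the following sphere. On the $i$-th cube it is a rescaled copy of $\gamma_i$, and outside the doubled cubes it equals $x$. Across the $i$-th shell it runs from $x$ to $x_i$ along the path which changes one coordinate after the other. Since $m\geq2$, the cycle of the sum is the sum of the cycles.

\begin{Lem}\label{lem:cells}
Let $Y\subset\R^d$ be as in theorem~\ref{thm:CDMW}, let $x\in Y$, and let $\mathcal P$ be a finite set of oriented convex $n$-polytopes with boundaries in $Y$. There is $C$ such that the following holds for all $J\geq0$ and $\sigma_1,\dots,\sigma_J\in\mathcal P$.
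\begin{enumerate}
\item There is a $C(1+J)^{1/m}$-Lipschitz sphere in $Y$, based at $x$, with cycle $\sum\partial\sigma_i$.
\item Let $L\geq(1+J)^{1/m}$. Every $L$-Lipschitz map $\partial I^n\to Y$ with cycle $\sum\partial\sigma_i$ has a $CL$-Lipschitz extension to $I^n$ which maps $J$ disjoint open cubes by bi-Lipschitz homeomorphisms onto the interiors of the $\sigma_i$ and maps the rest to $Y$.
\end{enumerate}
\end{Lem}
\begin{proof}
For each $\sigma\in\mathcal P$ fix a Lipschitz map on $I^n$ as follows. On $\frac12I^n$ it is an orientation preserving bi-Lipschitz homeomorphism onto $\sigma$. On the remaining shell it is a homotopy in $Y$ to a sphere based at $x$. Scale down the maps for $\sigma_1,\dots,\sigma_J$ by a factor comparable to $(1+J)^{-1/m}$. Place them side by side in $I^n$, with their top faces in the part $\frac12I^m$ of the top face, and extend by $x$. The boundary values of this map prove (1). For (2) attach the homotopy given by theorem~\ref{thm:CDMW}.
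\end{proof}

\subsection{A tree of boxes}
Fix a power of two $b\geq4$ such that
\begin{equation}\label{eq:base}
b^\tau>4A^2.
\end{equation}
Set $\ell_k:=b^{-k}$. From now on we write $S_k$ and $\mu_k$ for $S_{\ell_k}$ and $\mu_{\ell_k}$. In particular $S_0=S$. Let $D:=10(C_0+D_0+d)$. Constants $C$ may depend on all data of theorem~\ref{thm:param} and on $b$, but not on the levels, nodes or edges introduced below.

We define half-open axis-parallel \emph{boxes} of level $k\geq0$. There is one box of level $0$, a cube containing $N_D(\spt S)$ and $g(\partial I^n)$. A box $v$ of level $k$ is divided by hyperplanes perpendicular to the axes, the \emph{cuts} of $v$, into boxes of level $k+1$ with side lengths in $[\ell_{k+1},3\ell_{k+1}]$. Put $v^*:=N_{2D\ell_k}(v)$. We choose every cut $H$ of $v$ such that
\begin{equation}\label{eq:cut}
\mu_j\big(v^*\cap N_{4D\ell_j}(H)\big)\leq C\,2^j\,\frac{\ell_j}{\ell_k}\,\mu_j(v^*)\qquad\text{for all }j>k.
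\end{equation}
To do so, divide each side of $v$ into equal parts of length between $\frac32\ell_{k+1}$ and $\frac52\ell_{k+1}$. Each division point may then be moved by up to $\frac14\ell_{k+1}$. The mean of the left side of \eqref{eq:cut} over these positions is at most $C(\ell_j/\ell_k)\mu_j(v^*)$. As $\sum2^{-j}<\infty$, Markov's inequality gives a position which works for all $j$.

A \emph{node} of level $k$ is a box of level $k$ at distance at most $D\ell_k$ from $\spt S_k$. Let $\V_k$ be the set of these nodes. Since the sets $\spt S_k$ decrease, the nodes form a rooted tree under inclusion. Two distinct nodes of level $k$ are joined by an \emph{edge} of level $k$ if their distance is at most $D\ell_k$. Each node has at most $C$ children and lies on at most $C$ edges.

The parents of the two ends of an edge $e'$ either agree or are joined by an edge $e$. In the second case we call $e'$ a \emph{child} of $e$. We orient all edges such that children inherit the orientation of their parent. Set $\epsilon(v,e):=1$ if $v$ is the head of $e$, and $\epsilon(v,e):=-1$ if it is the tail.

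For $v\in\V_k$ and for an edge $e=\{v,w\}$ set
\[
a_v:=\big(\mu_k(v^*)/\ell_k\big)^{1/m},\qquad a_e:=\min\{a_v,a_w\}.
\]
By (a) these numbers are at least $\ell_k$. Set $\Phi_k(v):=a_v^m$. For $j>k$ let $\Phi_j(v)$ be the sum of $a_w^m$ over those descendants $w\in\V_j$ of $v$ which are joined by an edge to a node not contained in $v$.

\begin{Lem}\label{lem:flux}
For $j\geq k$ one has $\big(\sum_{v\in\V_k}\Phi_j(v)^q\big)^{1/q}\leq C\,4^j\,\ell_j^{\eta/q}$.
\end{Lem}
\begin{proof}
On each level the sets $v^*$ have bounded overlap. So for $j=k$ the claim follows from (b). Let $j>k$ and let $w$ contribute to $\Phi_j(v)$ because of an edge $\{w,w'\}$. The last common ancestor $o$ of $w$ and $w'$ has some level $i<k$, and a cut $H$ of $o$ separates $w$ from $w'$. Hence $w^*\subset o^*\cap N_{4D\ell_j}(H)$. Assign $w$ to one such $o$ and split $\Phi_j(v)=\sum_{i<k}\Phi_{j,i}(v)$ according to the level of $o$. By \eqref{eq:cut}, for each $o\in\V_i$,
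\[
\sum_{v\in\V_k,\ v\subset o}\Phi_{j,i}(v)\leq C\,2^j\,\mu_j(o^*)/\ell_i.
\]
Taking $q$-th powers and summing over $o$ gives
\[
\Big(\sum_{v\in\V_k}\Phi_{j,i}(v)^q\Big)^{1/q}\leq C\,2^j\,\En(\mu_j,\ell_i)^{1/q}\leq C\,2^j\,\ell_j^{\eta/q}.
\]
Now sum over $i$, using Minkowski's inequality and $k\leq2^j$.
\end{proof}

The following weights will determine how much room an edge or a node gets in the domain. Write $|e|$ and $|v|$ for levels, and $\preceq$ for ``is equal to or a descendant of''. Define
\begin{gather*}
\omega_e^m:=\sum_{e'\preceq e}A^{m(|e'|-|e|)}\big(\ell_{|e'|}^\lambda a_{e'}\big)^m,\\
\beta_v:=\ell_{|v|}^\lambda a_v+\sum_{e'}\omega_{e'},\qquad\Omega_v^n:=\sum_{v'\preceq v}A^{n(|v'|-|v|)}\beta_{v'}^n,
\end{gather*}
where the sum in $\beta_v$ runs over the edges which contain a child of $v$.

These weights are finite. Indeed, if $v\in\V_k$ lies on $e$, then $\omega_e^m\leq C\sum_{j\geq k}A^{mj}\ell_j^{\lambda m}\Phi_j(v)$. Since $\lambda m+\eta/q=m\tau$, lemma~\ref{lem:flux} gives
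\[
\Big(\sum_{|e|=k}\omega_e^n\Big)^{1/q}\leq C\sum_{j\geq k}(4Ab^{-\tau})^{mj}\leq C(4Ab^{-\tau})^{mk}.
\]
Together with the case $j=k$ of that lemma this yields $\sum_{v\in\V_k}\beta_v^n\leq C(4Ab^{-\tau})^{nk}$. So by \eqref{eq:base} the weight $\Omega$ of the root is finite. By definition
\begin{equation}\label{eq:packing}
\sum_{e'\text{ child of }e}(\omega_{e'}/\omega_e)^m\leq A^{-m},\qquad\sum_{v'\text{ child of }v}(\Omega_{v'}/\Omega_v)^n\leq A^{-n}.
\end{equation}

\subsection{A network of cycles}
By theorem~\ref{thm:FF} we write $S_k=P_k+\partial R_k$ with a chain $P_k$ of $\ell_k\K$. Let $C_k:=S_k-S_{k+1}$ be the sum of the $\sigma_i$ with $\ell_{k+1}<s_i\leq\ell_k$. The boundary of $R_{k+1}-R_k$ is $P_k-P_{k+1}-C_k$. Applying theorem~\ref{thm:FF} to $R_{k+1}-R_k$, we obtain an $(n+1)$-chain $W_k$ of $\ell_{k+1}\K$ with
\[
\partial W_k=P_k-P_{k+1}-C_k.
\]
The chains $P_k$, $C_k$ and $W_k$ are supported in $N_{D\ell_k}(\spt S_k)$. For $v\in\V_k$ let $P_v$, $C_v$ and $W_v$ consist of those of their cells whose barycentre lies in $v$. Here the cells of $C_k$ are the $\sigma_i$. Set
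\[
\Delta_v:=P_v-\sum_{v'}P_{v'}-C_v-\partial W_v,
\]
where $v'$ always runs over the children of $v$. We count cells with multiplicity. By the local mass bounds and $\|S_{k+1}\|\leq\|S_k\|\leq\mu_k$, each chain in this formula has at most
\[
C\mu_k(v^*)/\ell_k^n=C(a_v/\ell_k)^m
\]
cells, also after subdivision to $\ell_{k+1}\K$. They all lie within distance $\sqrt d\,\ell_k$ of $v$.

We have $\sum_{v\in\V_k}\Delta_v=0$. So each cell of $\ell_{k+1}\K$ occurring in some $\Delta_v$ can be paired with an oppositely oriented copy in some other $\Delta_w$. Then $v$ and $w$ are joined by an edge. For an edge $e$ with tail $w$ and head $v$, let $E_e$ be the sum of the cells of $\Delta_w$ which are paired with cells of $\Delta_v$. It has at most $C(a_e/\ell_k)^m$ cells. Moreover $\Delta_v=-\sum_{e\ni v}\epsilon(v,e)E_e$. Taking boundaries gives the balance law
\begin{equation}\label{eq:balance}
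\partial P_v+\sum_{e\ni v}\epsilon(v,e)\,\partial E_e-\sum_{v'}\partial P_{v'}=\partial C_v.
\end{equation}

Choose points $x_v\in v\cap\ell_k\Z^d$, and set $x_e:=x_v$ for the head $v$ of $e$. We apply lemma~\ref{lem:cells}(1) after translating the base point to $0$ and scaling by $\ell_k^{-1}$. It gives
\begin{itemize}
\item a sphere $\gamma_v$ in the $m$-skeleton of $\ell_k\K$, based at $x_v$, with cycle $\partial P_v$,
\item a sphere $\zeta_e$ in the $m$-skeleton of $\ell_{k+1}\K$, based at $x_e$, with cycle $\partial E_e$.
\end{itemize}
They stay within distance $C\ell_k$ of their base points. By the bounds on the numbers of cells,
\[
\Lip(\gamma_v)\leq Ca_v,\qquad\Lip(\gamma_{v'})\leq Ca_v,\qquad\Lip(\zeta_e)\leq Ca_e.
\]
Let $Y_v$ be the $m$-skeleton of $\ell_{k+1}\K$ within the cube $x_v+C\ell_kI^d$, for a fixed large integer $C$. Then
\[
G_v':=\big[x_v;\ \gamma_v,\ (\epsilon(v,e)\zeta_e)_{e\ni v},\ (-\gamma_{v'})_{v'}\big]
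\]
is a $Ca_v$-Lipschitz sphere in $Y_v$. By \eqref{eq:balance} its cycle is $\partial C_v$. So lemma~\ref{lem:cells}(2) extends it to a $Ca_v$-Lipschitz map $F_v':I^n\to\R^d$. This map sends one open cube onto the interior of each cell $\sigma_i$ of $C_v$, and the rest to $Y_v$.

\subsection{Construction of the map}
We construct Lipschitz maps $F^j$ which use the network down to level $j$. None of the layouts depends on $j$.

\emph{Edges.} For $|e|=j$ let $\varphi_e^j$ be the constant sphere $x_e$. For $|e|<j$ define recursively
\[
\varphi_e^j:=\big[x_e;\ \zeta_e,\ (\varphi_{e'}^j)_{e'\text{ child of }e}\big].
\]
By \eqref{eq:packing} and lemma~\ref{lem:layout} we can give the cube of $e'$ size at least $\omega_{e'}/\omega_e$. Then every descendant $e''$ of $e$ occupies a cube of size at least $\omega_{e''}/\omega_e$. In this cube, outside the cubes of the children of $e''$, the Lipschitz constant is at most $Ca_{e''}\omega_e/\omega_{e''}\leq C\omega_e\ell_{|e''|}^{-\lambda}$. Hence
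\begin{equation}\label{eq:edge}
\Lip(\varphi_e^j)\leq C\omega_e\ell_j^{-\lambda}.
\end{equation}
For a node $v$ of level at most $j$ set
\[
G_v^j:=\big[x_v;\ \gamma_v,\ (\epsilon(v,e)\varphi_e^j)_{e\ni v}\big].
\]

\emph{Nodes.} Let $v\in\V_k$ with $k<j$. By \eqref{eq:packing} there is a layout in $I^n$ with a cube $Q_{v'}$ of size at least $\Omega_{v'}/\Omega_v$ for each child $v'$, and with one further cube $Q'$. Let $\Pi_v$ be $I^n$ with the interiors of these cubes removed. On $\partial\Pi_v$ we prescribe $G_v^j$ on $\partial I^n$, a copy of $G_{v'}^j$ on $\partial Q_{v'}$, and a copy of $G_v'$ on $\partial Q'$.

Expand each $\varphi^j_e$ with $e\ni v$ once by its definition. Then these boundary values are composed of paths and of the spheres
\begin{equation}\label{eq:list}
\gamma_v,\qquad\zeta_e\ \ (e\ni v),\qquad\gamma_{v'},\qquad\varphi_{e'}^j\ \ (e'\text{ contains a child of }v).
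\end{equation}
The paths run in the $1$-skeleton $\Gamma_v$ of $Y_v$. Let $Z_v$ be the abstract cone over $\Gamma_v$, with one copy of $S^m$ attached at the base point of each item of \eqref{eq:list}. Fix a Lipschitz map $I^m\to S^m$ which collapses $\partial I^m$ to the attaching point and is a locally bi-Lipschitz homeomorphism elsewhere. Every sphere factors through it with comparable Lipschitz constant. So the boundary values factor as $\mathrm{ev}^j\circ\xi_v$. Here $\xi_v:\partial\Pi_v\to Z_v$ does not depend on $j$. The map $\mathrm{ev}^j:Z_v\to\R^d$ is given by \eqref{eq:list} on the copies of $S^m$, and by linear coning to $x_v$ on the cone.

Each item of \eqref{eq:list} occurs exactly twice on $\partial\Pi_v$:
\begin{itemize}
\item $\gamma_v$ and $\zeta_e$ occur on $\partial I^n$ and on $\partial Q'$, with the same sign;
\item $\gamma_{v'}$ occurs on $\partial Q_{v'}$ and on $\partial Q'$, with opposite signs;
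\item if $e'$ joins two children of $v$, then $\varphi_{e'}^j$ occurs on the boundaries of their cubes, with opposite signs;
\item otherwise $e'$ contains exactly one child $v'$ and is a child of an edge $e\ni v$. Then $\varphi_{e'}^j$ occurs on $\partial I^n$ and on $\partial Q_{v'}$, with the same sign $\epsilon(v,e)=\epsilon(v',e')$.
\end{itemize}
Thus $\xi_{v*}[\partial\Pi_v]=0$ in $H_m(Z_v)$. As $Z_v$ is $(m-1)$-connected and $m\geq2$, this class is the only obstruction to extending $\xi_v$ over $\Pi_v$. So there is an extension, which we may take Lipschitz.

Up to translation and scaling of $\Gamma_v$, only finitely many triples $(\Pi_v,Z_v,\xi_v)$ occur. Indeed, the numbers of children and edges are bounded, the layouts come from finite sets, and the base points lie in $\ell_{k+1}\Z^d$ within distance $C\ell_k$ of $x_v$. We choose one extension for each triple and compose it with $\mathrm{ev}^j$. Then we fill $Q'$ with a copy of $F_v'$. This defines a map $F_v^j$ on $\Pi_v\cup Q'$. By \eqref{eq:edge},
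\begin{equation}\label{eq:node}
\Lip(F_v^j)\leq C\beta_v\ell_j^{-\lambda}.
\end{equation}
For $v\in\V_j$ let $F_v^j:I^n\to\R^d$ be the linear cone over $G_v^j$ with tip $x_v$. It is $Ca_v$-Lipschitz, so \eqref{eq:node} holds again.

\emph{Passing to the limit.} Start with $F_v^j$ for the root $v$, insert a copy of $F_{v'}^j$ in each $Q_{v'}$, and continue down to level $j$. This gives a map $F^j:I^n\to\R^d$. A node $v$ occupies a cube of size at least $\Omega_v/\Omega$, and $\beta_v\leq\Omega_v$. So \eqref{eq:node} gives
\[
\Lip(F^j)\leq C\ell_j^{-\lambda}.
\]
The values of $\varphi_e^j$ lie within $C\ell_{|e|}$ of $x_e$. The values of $F^j$ on the cube of $v$ lie within $C\ell_{|v|}$ of $x_v$. For $j'>j$, the map $F^{j'}$ differs from $F^j$ only in the cubes of nodes of level $j$, and at points where a sphere $\varphi_e$ with $|e|=j$ is evaluated. Hence for every $p\in I^n$ one of the following holds:
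\begin{enumerate}
\item[(i)] $F^{j'}(p)=F^j(p)$ for all $j'\geq j$, and $p$ is not in the cube of a node of level $j$;
\item[(ii)] there is $v\in\V_j$ with $|F^{j'}(p)-x_v|\leq C\ell_j$ for all $j'\geq j$.
\end{enumerate}
So the $F^j$ converge to a map $F$ with $|F-F^j|\leq C\ell_j$, and
\[
|F(p)-F(p')|\leq C\ell_j+C\ell_j^{-\lambda}|p-p'|\qquad\text{for all }j.
\]
Choosing $\ell_j^{1+\lambda}$ comparable to $|p-p'|$ gives the Hölder estimate.

Each $\sigma_i$ belongs to exactly one $C_v$. Let $U_i$ be the corresponding cube in the copy of $F_v'$. If (ii) holds for all $j$, then $F(p)\in X$. If (i) holds for some $j$ and $p\notin\bigcup U_i$, then $F(p)$ lies in one of the $Y_v$ or in a cone over one of the $\Gamma_v$. These are countably many polyhedra of dimension less than $n$.

Finally, the root $v$ lies on no edge. So $F|_{\partial I^n}=[x_v;\gamma_v]$ is a sphere in $Y_v$ with cycle $\partial P_0=\partial S$. It is Lipschitz homotopic to $g$ in $Y_v$. Attaching such a homotopy completes the proof of theorem~\ref{thm:param}.\qed

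\section{Plateau's problem for singular spheres}
\subsection{Hölder solutions}
We first bound the density of a minimizer in the mean. The proof is the covering argument from the isoperimetric inequality of Allard and Michael--Simon \cite{All72,MS73}.

\begin{Lem}\label{lem:log}
If $T$ is an $n$-dimensional minimizer in $\R^N$, then $\En(\|T\|,s)\leq C\log(2/s)$ for all $s\in(0,1]$, where $C=C(T)$.
\end{Lem}
\begin{proof}
Let $\nu:=\|\partial T\|$ and $K:=\M(\partial T)$. For $y\in\R^N$ set $V(r):=\|T\|(B(y,r))$ and $\theta(y,r):=V(r)/r^n$. Comparison with a cone gives, for almost every $r$,
\begin{equation}\label{eq:cone}
V(r)\leq\frac rn\big(V'(r)+\nu(B(y,r))\big).
\end{equation}
Hence $\partial_r\theta\geq-Kr^{-n}$. Integrating to infinity gives $\theta(y,r)\leq Kr^{-m}$.

Let $t>0$ and $R:=(eK/t)^{1/m}$. Suppose $\theta(y,s)>t$. Then $s<R$ and $\theta(y,R)\leq t/e$. By \eqref{eq:cone} we have $\partial_r\log\theta\geq-\nu(B(y,r))/V(r)$. So there is $r\in[s,R]$ with $V(r)\leq R\,\nu(B(y,r))$. The Besicovitch covering theorem yields
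\[
\|T\|(\{\theta(\cdot,s)>t\})\leq CRK=Ct^{-1/m}.
\]
Thus $\theta(\cdot,s)^{1/m}$ is bounded in weak $L^1(\|T\|)$, uniformly in $s>0$. It is also at most $C/s$. The claim follows from \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm1}]
Regard $f$ as a map on $\partial I^n$ and let $T$ be a minimizer for $f_\#[\partial I^n]$. By Almgren's theorem and the Vitali covering theorem, $\|T\|$-almost all of $\R^N$ is covered by disjoint balls $B(y_j,r_j)$ of radius at most $1$ with the following property. In $B(y_j,r_j)$ one has $T=\theta_j[D_j]$, where $\theta_j$ is a positive integer and $D_j$ is a smooth, nearly flat minimal disc through $y_j$ with boundary on the boundary of the ball. Choose orientation preserving parametrizations $\tau_j:I^n\to D_j$ such that the maps $r_j^{-1}\tau_j$ are uniformly bi-Lipschitz. Let $Z_0$ be the union of $f(\partial I^n)$ and the part of $\spt T$ outside the open balls. By \eqref{eq:density} it is $\Hm^n$-null.

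\emph{Collars.} Let $\R^d:=\R^N\times\R^n\times\R$ with any grid $\K$. We identify $\R^N$ with the first factor and call the last coordinate the \emph{height}. The \emph{outer collar} is the image of
\[
\kappa(x,t):=\big((1-t)f(x),\,tx,\,-t\big),\qquad(x,t)\in\partial I^n\times[0,1].
\]
It joins $f$ to the map $g(x):=(0,x,-1)$, which has values in the $m$-skeleton of $\K$.

Choose dyadic numbers $s_j\in[\frac{r_j}{8N},\frac{r_j}{4N}]$ and points $y_j'\in s_j\Z^N$ with $|y_j'-y_j|\leq r_j/2$. The \emph{tent} $\hat D_j$ is the image of
\[
\kappa_j(x,t):=\big((1-t)\tau_j(x)+ty_j',\,ts_jx,\,ts_j\big),\qquad(x,t)\in\big(\partial I^n\times[0,1]\big)\cup\big(I^n\times\{1\}\big).
\]
The maps $r_j^{-1}\kappa_j$ are uniformly bi-Lipschitz, because the three components control $t$, $tx$ and $(1-t)\tau_j(x)$. We orient $\hat D_j$ such that it has the same boundary as $D_j$. Its \emph{roof} $\kappa_j(I^n\times\{1\})$ is a union of $n$-cells of $s_j\K$.

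A point of $\hat D_j$ at height $h$ is within distance $Ch$ of $\partial D_j$. Its projection to $\R^N$ has distance at least $h$ from the complement of $B(y_j,r_j)$. So points of heights $h$ and $h'$ on different tents have distance at least $h+h'$. This gives the following gluing property. Suppose that we are given uniformly Lipschitz maps from the tents and the outer collar to $\R^N$ which fix the points of height $0$. Then they combine to a Lipschitz map, since each differs from the projection to $\R^N$ by at most $C|h|$.

We use this twice. First set $\pi(\kappa_j(x,t)):=\tau_j(x)$ and $\pi(\kappa(x,t)):=f(x)$. On the outer collar this is the Lipschitz map $(y,z,h)\mapsto y+\bar f(z)$, where $\bar f(tx):=tf(x)$. So $\pi$ extends to a Lipschitz map $\pi:\R^d\to\R^N$, which we may take to be the identity on $\R^N$. Secondly, uniformly bi-Lipschitz homeomorphisms $\hat D_j\to D_j$ fixing the boundaries combine to a Lipschitz map $\pi'$ on $\bigcup\hat D_j$.

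Let $S$ be the sum of $\sum\theta_j[\hat D_j]$ and the suitably oriented current of $\kappa$. It is a compactly supported integral current with $\partial S=g_\#[\partial I^n]$. Its support lies in the union of the outer collar, the tents and $Z_0$. Let $(\sigma_i)$ list the $n$-cells of the roofs, those of the $j$-th roof $\theta_j$ times. Then $X$ contains no interior point of a roof. Hence $\pi(X)\subset Z_0$.

\emph{The measures.} Let $\mu'$ be the image under $\kappa$ of the product measure on $\partial I^n\times[0,1]$. Let $\mu'':=\sum\theta_j\Hm^n\res\hat D_j$. For all $r$ we take $\mu_r:=C(\|T\|+\mu'+\mu'')$ with a large constant $C$. Then $\mu_r\geq\|S_r\|$.

Condition (a) holds on the outer collar since $\kappa$ is Lipschitz. A point of $\spt T$ is either within distance $2r$ of the outer collar, or \eqref{eq:density} applies to it. On $\hat D_j$ we use $\mu''$ if $r\leq r_j$. If $r>r_j$, then $\hat D_j\subset N_{Cr}(\spt T)$. This proves (a).

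A ball of radius $s$ about $\kappa(x,t)$ has $\mu'$-measure at most $Cs\min\{1,s/t\}^m$, as one sees from the last two components of $\kappa$. So by \eqref{eq:energy}
\[
\En(\mu',s)\leq C\int_0^1\frac{dt}{\max\{s,t\}}\leq C\log(2/s).
\]
Since $\pi'$ is Lipschitz and $\pi'_\#\mu''\leq C\|T\|$, formula \eqref{eq:energy} also gives $\En(\mu'',s)\leq C\En(\|T\|,s)$. By lemma~\ref{lem:log} we obtain $\En(\mu_r,s)\leq C\log(2/r)$ for $r\leq s\leq1$. So (b) holds for every $\eta<0$.

\emph{Conclusion.} Apply theorem~\ref{thm:param} with $\lambda:=1/\alpha-1$ and $\eta:=-\lambda$. Set $u:=\pi\circ F$ and $U:=\bigcup U_i$. Then $u$ is an $\alpha$-Hölder extension of $f$, and $u(I^n\setminus U)$ is $\Hm^n$-null. Each $U_i$ is mapped by a bi-Lipschitz homeomorphism onto an open subset of some $D_j$, and almost every point of $D_j$ is covered $\theta_j$ times. So both integrals in theorem~\ref{thm1} equal $\sum\theta_j\Hm^n(D_j)=\Fill(f)$. Lemma~\ref{lem:upper} gives $\Area(u)\leq\Fill(f)$. By lemma~\ref{lem:lower} every continuous extension has area at least $\Fill(f)$.
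\end{proof}

Applying lemma~\ref{lem:upper} to this map $u$, we also recover White's equality
\begin{equation}\label{eq:white}
\inf\{\Vol(v)\mid v\text{ is a Lipschitz extension of }f\}=\Fill(f).
\end{equation}

\subsection{Boundary values without Sobolev solutions}
We use the following standard facts on a map $u\in W^{1,n}(B^n,\R^N)$, see \cite{GMS98}. Up to a null set, $B^n$ is a countable union of sets on which $u$ is Lipschitz. We count preimages only in this union, so that the area formula holds. For a ball $O\subset B^n$ the current $u_\#[O]$ is integer rectifiable, and its multiplicity counts preimages with signs. If the trace of $u$ lies in $W^{1,n}(\partial O)$, then $\partial u_\#[O]$ is the push-forward of $[\partial O]$ by the trace. In particular, if $u$ has Lipschitz trace $f$, then
\[
\Vol(u)\geq\M(u_\#[B^n])\geq\Fill(f).
\]
If $\Vol(u)=\Fill(f)$, then $u_\#[B^n]$ is a minimizer, and $\Hm^n$-almost everywhere its multiplicity equals the number of preimages.

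For $E\in\mathbb N$ let $\mathcal S_E$ be the set of those $f\in C^1(S^m,\R^N)$ which are the trace of some $u\in W^{1,n}$ with $\int|Du|^n\leq E$ and $\Vol(u)=\Fill(f)$. This set is closed in $C^1$. Indeed, $\Vol$ is lower semicontinuous under weak convergence in $W^{1,n}$, and $\Fill$ is continuous on $C^1$.

Fix $p_0\in S^m$. Let $\mathcal F$ be the set of those $f\in C^\infty(S^m,\R^N)$ which vanish to infinite order at $p_0$ and whose first coordinate is nonnegative. It is a closed subset of a Fréchet space and hence a Baire space.

\begin{Thm}\label{thm:baire}
If $N\geq n+2$, then $\mathcal S_E\cap\mathcal F$ is nowhere dense in $\mathcal F$ for every $E$.
\end{Thm}
\begin{proof}
Suppose not. Then for some $j\geq1$ the set $\mathcal S_E$ contains a nonempty set $\mathcal U\subset\mathcal F$ which is relatively open for the $C^j$-norm. We write points of $\R^{n+2}\subset\R^N$ as $(x,w)\in\R^n\times\C$, where $x=(z,t)\in\C\times\R^{n-2}$. Let $x_1$ be the first real coordinate and $e_1$ the corresponding unit vector.

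\emph{Step 1. Inserting a double sphere.} Multiplying an element of $\mathcal U$ by a cutoff function, we find an element of $\mathcal U$ which vanishes near $p_0$. Add to it $\delta\chi e_1$, where $\delta>0$ is small and the smooth function $\chi\geq0$ vanishes near $p_0$ and equals $1$ on the support of that element. We obtain $f_0\in\mathcal U$ which vanishes near $p_0$. The cycle $Z_0:=f_{0\#}[S^m]$ is supported in $\{x_1\geq\delta\}$, because the part of $f_0$ where $\chi\neq1$ runs in a line and $m\geq 2$.

Choose a closed spherical cap which does not contain $p_0$ and on which $f_0$ vanishes. Add a small nonnegative bump in direction $e_1$ supported in it, so that the map equals a constant $c=\delta'e_1$ on a smaller cap, with $0<\delta'<\delta/4$. Let $\BB\subset\R^n$ be the open ball with small radius $\rho$ and centre $c+\rho e_1$. Within the smaller cap choose six disjoint caps. On these replace the constant by smooth maps to $\partial\BB$ of degrees $1,1,1,1,-1,-1$, which equal $c$ near the boundaries of the caps and depend on $\rho$ only by scaling. For small $\rho$ the resulting map $f$ lies in $\mathcal U$, and $f_\#[S^m]=Z_0+2[\partial\BB]$.

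We fix $\rho<\min\{\frac14,\frac{\delta}{20}\}$ so small that also the following holds.
\begin{itemize}
\item[$(*)$] If $T'$ is an integral current in $B(c,3\rho)$ of mass at most $3|\BB|$, then every minimizer for $Z_0+\partial T'$ is supported away from $\{x_1=\delta/2\}$.
\end{itemize}
This is possible. Otherwise there are counterexamples $T$, $T'$ with $\rho\to0$. A subsequence of the currents $T-T'$ converges to a minimizer for $Z_0$, and the masses converge too. By \eqref{eq:density} the support of the limit meets $\{x_1=\delta/2\}$. This contradicts the convex hull property.

\emph{Step 2. Branching.} Let $P_k$ be a complex polynomial whose zeros are simple and are the points of $\delta'+\frac1k(\Z+i\Z)$ within distance $1$ of $\delta'$. For $\eps_k>0$ set
\[
h_k:=w^2-\eps_k^2P_k(z)^{2j+1}.
\]
Let $T_k$ be the current of integration over $\{h_k=0,\ x\in\BB\}\subset\R^{n+2}$, oriented by its projection to $\BB$. We claim that $Z_0+\partial T_k$ is the cycle of a map close to $f$.

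Choose smooth $0$-homogeneous functions $\chi_1,\chi_2$ on $\C\setminus\{0\}$, where $\chi_1$ vanishes near the negative real axis and $\chi_2$ near the positive real axis. We require that near every point one of them is identically $1$. Using branches of the square root on the two slit planes, set
\[
s_1(\zeta):=\chi_1(\zeta)\zeta^{j+1/2},\qquad s_2(\zeta):=\chi_2(\zeta)\zeta^{j+1/2},\qquad s_3:=\chi_2s_1.
\]
These functions are $C^j$ on $\C$ and vanish at $0$. Where $\chi_1=1$ we have $\{\pm s_3\}=\{\pm s_2\}$, and where $\chi_2=1$ we have $s_3=s_1$. In both cases the remaining pair is $\{\pm\zeta^{j+1/2}\}$. So $T_k$ is the sum of the graphs over $\BB$ of the four functions $\pm\eps_ks_1(P_k(z))$ and $\pm\eps_ks_2(P_k(z))$, minus the graphs of the two functions $\pm\eps_ks_3(P_k(z))$.

All six functions vanish at $c$. Lifting $f$ on the six caps to the six graphs, we get a $C^j$ map $f_k$ with
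\[
f_{k\#}[S^m]=Z_0+\partial T_k.
\]
Choose $\eps_k$ so small that $f_k\to f$ in $C^j$ and that $(*)$ applies to $T'=T_k$. Smoothing the $w$-component shows that for large $k$ the map $f_k$ is a $C^j$-limit of elements of $\mathcal U$. So $f_k\in\mathcal S_E$. Let $u_k$ be corresponding extensions.

\emph{Step 3. The only minimizer for $\partial T_k$ is $T_k$.} Let $T'$ be such a minimizer. It lies in $\R^{n+2}$. Let $\omega$ be the Kähler form in the variables $(z,w)$, and let $dt$ be the volume form of $\R^{n-2}$. By Wirtinger's inequality $\phi:=\omega\wedge dt$ is a calibration, and the calibrated planes are the products of complex lines with $\R^{n-2}$. It calibrates $T_k$ and hence $T'$. As $h_k$ vanishes on $\spt\partial T'$, we have
\[
T'(i\,dh_k\wedge d\bar h_k\wedge dt)=\partial T'(i\,h_k\,d\bar h_k\wedge dt)=0.
\]
The integrand on the left is nonnegative. So $dh_k$ vanishes on almost all tangent planes of $T'$. Thus $T'\res|h_k|^2$ is a cycle, and $\int|h_k|^2d\|T'\|=T'(|h_k|^2\phi)=0$ since $\phi$ is exact. So $T'-T_k$ is a compactly supported cycle in $\{h_k=0\}$. After removal of the $\Hm^n$-null set where $w=0$, this variety is a connected unbounded manifold. The constancy theorem gives $T'=T_k$.

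By $(*)$, the restriction of the minimizer $u_{k\#}[B^n]$ to $\{x_1<\delta/2\}$ has boundary $\partial T_k$. So it equals $T_k$. Consequently almost every point of $\spt T_k$ has exactly one preimage under $u_k$, and $\Hm^n$-almost every other point of this half-space has none.

\emph{Step 4. Separating the sheets.} Pass to a subsequence such that $u_k\rightharpoonup u$ in $W^{1,n}$. Let $G_k$ and $G$ be the $\R^n$-components of $u_k$ and $u$. The trace of $u$ is $f$, so $G_\#[B^n]$ has multiplicity $2$ on $\BB$. By the area formula, almost every $x\in\BB$ has a finite nonempty preimage under $G$, and $\det DG\neq0$ there. Considering balls with rational centres and radii, we find a ball $O_0\subset B^n$ and a set $Y\subset\BB$ of positive measure with the following property. Each $x\in Y$ has exactly one preimage in $O_0$, and it lies in the concentric ball $\frac12O_0$.

By Fatou's lemma there is a concentric ball $O$ between $\frac12O_0$ and $O_0$ such that, along a subsequence, the traces of $u_k$ are bounded in $W^{1,n}(\partial O)$. Then
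\begin{equation}\label{eq:perimeter}
\M(\partial u_{k\#}[O])\leq C
\end{equation}
with $C$ independent of $k$. Let $d_k$ and $d_\infty$ be the integer valued functions on $\R^n$ which represent $G_{k\#}[O]$ and $G_\#[O]$. The traces on $\partial O$ converge uniformly, and their minors of order $m$ converge weakly in $L^{q}$. So $d_k\to d_\infty$ in distributions. By \eqref{eq:perimeter} the $d_k$ are bounded in $BV$, so they converge in $L^1(\BB)$. As $d_\infty=\pm1$ on $Y$, we get
\begin{equation}\label{eq:odd}
\liminf_{k\to\infty}|\{x\in\BB\mid d_k(x)\text{ is odd}\}|>0.
\end{equation}

By step 3, the part of $u_{k\#}[O]$ in $\{x_1<\delta/2\}$ is $T_k\res A_k$ for a Borel set $A_k\subset\spt T_k$. For almost every $x\in\BB$, the number of points of $A_k$ over $x$ is $d_k(x)$. By $(*)$ and \eqref{eq:perimeter} we have $\M(\partial(T_k\res A_k))\leq C$.

Consider the circles $\{|z-z_0|=r\}\times\{t\}\subset\BB$, where $z_0$ is a zero of $P_k$ and $0<r<1/k$. Each surrounds exactly one zero of $P_k$. So its preimage in $\spt T_k$ is a single closed curve which covers it twice. Call the circle \emph{mixed} if this curve meets both $A_k$ and its complement in positive length. For each $z_0$ slice $T_k\res A_k$ by the $1$-Lipschitz map $(|z-z_0|,t)$. For almost every mixed circle the slice has nonzero boundary. The discs $\{|z-z_0|<1/k\}$ overlap at most four times. Hence the slicing inequality gives
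\[
\sum_{z_0}\mathcal L^m\big(\{(r,t)\mid\text{the circle }(z_0,r,t)\text{ is mixed}\}\big)\leq C.
\]
Each circle has length less than $2\pi/k$. So the union of the mixed circles has measure at most $C/k$. On the other hand, every $x\in\BB$ at distance more than $2/k$ from $\partial\BB$ lies on one of the circles. On a circle which is not mixed, the number of points of $A_k$ over $x$ is $0$ or $2$ almost everywhere. So the measure in \eqref{eq:odd} is at most $C/k$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm2}]
By theorem~\ref{thm:baire} the set $\mathcal F\setminus\bigcup_E\mathcal S_E$ is residual in $\mathcal F$. By \eqref{eq:white} each of its elements has the first property. Now let $N\geq2n-1=2m+1$ and let $K\subset S^m\setminus\{p_0\}$ be a closed cap. Consider those $f\in\mathcal F$ whose restriction to $K$ is an embedding with positive first coordinate. They form an open set. It is dense, as one sees by adding a small bump in direction $e_1$ and then applying Whitney's general position theorem. Exhausting $S^m\setminus\{p_0\}$ by countably many caps gives the second claim.
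\end{proof}

\subsection{Hypersurfaces}
\begin{proof}[Proof of theorem~\ref{thm3}]
Let $\Gamma:=f(S^m)$ and let $T$ be a minimizer for $f_\#[S^m]$. By \cite{HS79} all boundary points are regular. As $\Gamma$ is connected, they are one-sided and $T$ has multiplicity one, see also \cite{DDHM}. So $T=[\Sigma]$ for a smooth hypersurface $\Sigma$ with boundary $\Gamma$, and $\Sing:=\spt T\setminus\Sigma$ is compact and $\Hm^n$-null. By monotonicity and smoothness near $\Gamma$ we have $\|T\|(B(y,r))\asymp r^n$ for $y\in\spt T$ and $r\leq1$.

For $y\in\R^{n+1}$ let $\rho(y)$ be the supremum of those $r\leq1$ for which $B(y,r)$ misses $\Sing$ and the second fundamental form of $\Sigma$ is bounded by $1/r$ in $B(y,r)$. Set $\rho:=0$ on $\Sing$. This function is $1$-Lipschitz and positive away from $\Sing$. By Cheeger and Naber \cite{CN13}, see also \cite[theorem 1.8]{NV}, $\rho^{-p}$ is integrable on $\Sigma$ for $p<7$. We only need
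\begin{equation}\label{eq:CN}
\|T\|(\{\rho\leq r\})\leq Cr^2.
\end{equation}

Choose a smooth function $\tilde\rho\asymp\rho$ on $\R^{n+1}\setminus\Sing$ with $|D\tilde\rho|\leq C$ and $|D^2\tilde\rho|\leq C/\rho$. Multiply the Riemannian metric of $\Sigma$ by $\tilde\rho^{-2}$. The result is complete, has compact boundary and bounded curvature, and its injectivity radius is bounded below away from the boundary. By \cite{Bow} such a manifold has a bi-Lipschitz triangulation $\Theta:K\to\Sigma$, where the simplices of $K$ are regular with unit edges. For each vertex $v$ choose a dyadic number $r_v\asymp\rho(\Theta(v))$, with $r_v=1$ for the finitely many boundary vertices. For a simplex $\sigma$ let $r_\sigma$ be the least $r_v$ among its vertices. Then the maps $r_\sigma^{-1}\Theta|_\sigma$ are uniformly bi-Lipschitz for the original length metric of $\Sigma$.

We straighten $K$ by a colouring argument, as in Assouad's embedding theorem. Fix a large constant $\Lambda$. Call vertices $v,w$ \emph{close} if $\Lambda^{-1}\leq r_v/r_w\leq\Lambda$ and $|\Theta(v)-\Theta(w)|\leq\Lambda\max\{r_v,r_w\}$. By the upper bound for $\|T\|$ each vertex is close to a bounded number of others. So there is a colouring $v\mapsto i(v)\in\{1,\dots,J\}$ in which distinct close vertices have different colours. Let $y_v\in r_v\Z^{n+1}$ be a nearest lattice point to $\Theta(v)$. Define $\iota:K\to\R^d:=\R^{n+1}\times\R^J$ by
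\[
\iota(v):=(y_v,\,r_ve_{i(v)})
\]
and affine extension. We claim that
\begin{equation}\label{eq:straight}
|\Theta(p)-\Theta(p')|\leq C|\iota(p)-\iota(p')|\qquad\text{for }p,p'\in K.
\end{equation}
Let $p\in\sigma$ and $p'\in\sigma'$ with $r_\sigma\geq r_{\sigma'}$. The first component of $\iota(p)$ is within $Cr_\sigma$ of $\Theta(p)$, and the second has norm comparable to $r_\sigma$. So \eqref{eq:straight} is clear unless $|\iota(p)-\iota(p')|\leq\eps r_\sigma$ for a small constant $\eps$. In that case $r_{\sigma'}\asymp r_\sigma$, and all vertices of $\sigma$ and $\sigma'$ are close if $\Lambda$ is large. Then the second component shows that the barycentric coordinates of $p$ and $p'$ differ by at most $C|\iota(p)-\iota(p')|/r_\sigma\leq C\eps$. Hence $p$ and $p'$ are joined, through a common face of $\sigma$ and $\sigma'$, by a path of length at most $C|\iota(p)-\iota(p')|/r_\sigma$. This proves \eqref{eq:straight}.

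So $\iota$ is injective and $\Theta\circ\iota^{-1}$ extends to a Lipschitz map $\pi:\R^d\to\R^{n+1}$. Each simplex $\iota(\sigma)$ has vertices in $r_\sigma\Z^d$ and diameter at most $Cr_\sigma$. Hence there is a grid $\K$ such that every $\iota(\sigma)$ is a union of cells of $r_\sigma\K$.

Let $S$ be the sum of the oriented $n$-simplices $\iota(\sigma)$, and let $(\sigma_i)$ list their $n$-cells. Set $g:=\iota\circ\Theta^{-1}\circ f$. The boundary of the finite chain $S-S_r$ differs from $g_\#[S^m]$ by faces of simplices with $r_\sigma\asymp r$. By \eqref{eq:CN} there are at most $Cr^{2-n}$ of them, so their total mass is at most $Cr$. Letting $r\to0$ shows $\partial S=g_\#[S^m]$.

Every point of $\spt S_r$ is within distance $Cr$ of a point $y\in\spt T$ with $\rho(y)\leq Cr$. So $X\subset\Sing$. Moreover, for a large constant $C'$, condition (a) holds for
\[
\mu_r:=\|S_r\|+C'\,\|T\|\res\{\rho\leq C'r\}.
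\]
For $s\geq r$, balls of radius $s$ have $\mu_r$-measure at most $Cs^n$. By \eqref{eq:energy} and \eqref{eq:CN} we get $\En(\mu_r,s)\leq C\mu_r(\R^d)\leq Cr^2$. Thus theorem~\ref{thm:param} applies with $\eta=2$ and $\lambda=0$. The map $u:=\pi\circ F$ is a Lipschitz extension of $f$. Almost every point of $\Sigma$ has exactly one preimage, and the rest of the image is $\Hm^n$-null. So $\Vol(u)=\Hm^n(\Sigma)=\Fill(f)$.
\end{proof}

\end{document}
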